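\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cM}{\mathcal M}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Ptop}{P_{\rm top}}
\DeclareMathOperator{\GS}{GS}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}

\title{Ground states and residual entropies of computable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr and Wolf proved that the residual entropy on a transitive subshift of finite type is an upper semi-computable, but not computable, function of the potential. We determine exactly which residual entropies and which sets of ground states belong to computable potentials. The residual entropies are the upper semi-computable numbers between zero and the topological entropy. A set of measures is the set of ground states of a computable H\"older potential if and only if it is connected, $\Pi_2$-computable, and consists of measures of maximal entropy of an effectively closed subshift. We also characterize the sets that arise from computable continuous potentials, where phase transitions add one level of the arithmetical hierarchy. Dropping computability gives a complete description of the ground states of H\"older and of continuous potentials.
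\end{abstract}
\keywords{Ground states, residual entropy, zero-temperature measures, thermodynamic formalism, computability}
\subjclass[2020]{Primary 37D35, 03D78; Secondary 37B10, 82B20}
\maketitle

\section{Introduction}

\subsection{Motivation}
As a lattice system is cooled, its equilibrium states accumulate on a set of ground states. These share a common entropy, called the residual entropy. If the potential can be evaluated by a computer, how complicated can these two invariants be? We answer this question for one-dimensional subshifts of finite type (SFTs).

The starting point is the work of Burr and Wolf \cite{BW}. Their main theorem says that the residual entropy is upper semi-computable on the space of continuous potentials, and that it is continuous exactly where it vanishes. Hedges and Pavlov \cite{HP} extended the upper semi-computability to subshifts on amenable groups with computable pressure. Gayral and Hoyrup \cite{GH} showed that the maximizing measures of a computable potential form an effectively closed set. Gayral, Sablik and Taati \cite{GST} proved that the set of ground states is connected and $\Pi_3$-computable, and that it is $\Pi_2$-computable when all cooling trajectories have the same accumulation points. These results are upper bounds on complexity. The negative part of the theorem in \cite{BW} rests on discontinuity, so it leaves open what happens at an individual computable potential.

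Less is known about which sets actually occur. In dimension one, a locally constant potential has a single ground state \cite{Br}, while Lipschitz potentials may have many \cite{CH,CR,BGT}. These examples use specially chosen maximizing subshifts. In dimension two, every connected $\Pi_2$-computable set of measures is realized by a finite-range model, up to a computable affine homeomorphism and on a purpose-built alphabet \cite{GST}. No construction reaching the $\Pi_3$ bound is given there. For continuous potentials, one can prescribe the maximizing measures \cite{Je1}, the pressure function \cite{KQ,HLT}, or a subshift on which the system freezes \cite{CKQ}. Hedges \cite{He} recently computed a continuous potential that freezes on a given ergodic measure. Here we fix the SFT and realize every admissible set of ground states exactly, whether or not its members are ergodic.

\subsection{Statement of results}
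Throughout, $f:X\to X$ is a one-sided transitive SFT with topological entropy $\htop>0$. We write $\cM$ for the simplex of invariant probability measures and $h(\mu)$ for the entropy of $\mu\in\cM$. For a nonempty compact set $F\subset\cM$, put
$$
h(F)=\max_{\mu\in F}h(\mu)\quad\text{and}\quad E(F)=\{\mu\in F:h(\mu)=h(F)\}.
$$
A \emph{subshift} is a nonempty closed set $Y\subset X$ with $f(Y)\subset Y$. Its invariant measures form a closed face $\cM(Y)$ of $\cM$. We abbreviate $h(Y)=h(\cM(Y))$ and $E(Y)=E(\cM(Y))$, so $E(Y)$ is the set of measures of maximal entropy of $Y$.

For $\phi\in C(X,\bR)$, let $b_\phi=\max_{\mu\in\cM}\mu(\phi)$, and let $\cM_{\max}(\phi)$ be the face on which this maximum is attained. The \emph{residual entropy} is $h_{\infty,\phi}=h(\cM_{\max}(\phi))$. Given sets $\Gamma_\tau\subset\cM$, we denote by $\Acc(\Gamma_\tau)$ the set of limits of sequences $\mu_n\in\Gamma_{\tau_n}$ with $\tau_n\to\infty$. The set of \emph{ground states} is $\GS(\phi)=\Acc(\ES(\beta\phi))$, where $\ES$ denotes the set of equilibrium states. If $\GS(\phi)=\{\mu\}$, then $\mu$ is the \emph{zero-temperature measure} of $\phi$.

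Our first result shows that the upper bound of \cite{BW} is the only restriction on the residual entropy, even locally. A real number is \emph{upper semi-computable} if it is the infimum of a computable sequence of rationals.

\begin{thmA}
The residual entropies of computable potentials are exactly the upper semi-computable numbers in $[0,\htop]$. Moreover, for every $\phi_0\in C(X,\bR)$ and $\epsilon>0$ there is $\eta>0$ with the following property. Every upper semi-computable $r\in[0,\htop)$ with $r<h_{\infty,\phi_0}+\eta$ is the residual entropy of a computable Lipschitz potential $\phi$ with $\|\phi-\phi_0\|_\infty<\epsilon$.
\end{thmA}

The choice $r=0$ recovers the discontinuity found in \cite{BW}. Choosing $r$ non-computable shows that computable Lipschitz potentials with non-computable residual entropy are dense in $C(X,\bR)$. Theorem A is the easiest of our results, and it is related to the subshifts with non-computable entropy in \cite{HeSp}.

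The two principal results determine the ground states together with their entropy. We call $K\subset\cM$ \emph{$\Pi_2$-computable} if it is the set of accumulation points of a computable sequence in $\cM$, cf.\ \cite{GST,HS}. Such a set is nonempty and compact. Effectively closed sets are recalled in Section \ref{sec:comp}.

\begin{thmB}
For $K\subset\cM$, the following are equivalent:
\begin{enumerate}[(a)]
\item $K=\GS(\phi)$ for a computable H\"older potential $\phi$.
\item $K$ is connected and $\Pi_2$-computable, and $K\subset E(Y)$ for an effectively closed subshift $Y$.
\end{enumerate}
If (b) holds, then $h_{\infty,\phi}=h(Y)$, and $\phi$ can be chosen with $\var_k(\phi)\le a_k$ for all $k\geq1$, where $(a_k)$ is any given computable sequence of positive rationals. If $h(Y)$ is computable, we can also arrange that $\cM_{\max}(\phi)=\cM(Y)$.
\end{thmB}

Here $\var_k(\phi)$ is the largest oscillation of $\phi$ on a cylinder of length $k$. Thus no rate of decay of the variations, short of their vanishing, restricts the ground states further.

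For continuous potentials, the equilibrium states need not be unique. It turns out that one can then prescribe the whole set $\ES(\beta\phi)$, up to a vanishing error and a change of the temperature scale.

\begin{thmC}
For $K\subset\cM$, the following are equivalent:
\begin{enumerate}[(a)]
\item $K=\GS(\phi)$ for a computable potential $\phi\in C(X,\bR)$.
\item There are an effectively closed face $F$ of $\cM$ and an effectively closed set $\Gamma\subset[1,\infty)\times\cM$ with nonempty convex sections $\Gamma_\tau$ such that $K=\Acc(\Gamma_\tau)\subset E(F)$.
\end{enumerate}
If (b) holds, then $h_{\infty,\phi}=h(F)$, and $\phi$ can be chosen so that the Hausdorff distance between $\ES(\beta\phi)$ and $\Gamma_{\tau(\beta)}$ tends to zero, for a continuous increasing function $\tau(\beta)\to\infty$. If $h(F)$ is computable, we can also arrange that $\cM_{\max}(\phi)=F$.
\end{thmC}

The equivalences in Theorems B and C do not require the entropy to be computable. When it is not, our potential may have additional maximizing measures, and we do not know whether this can be avoided by a computable potential. The issue disappears if computability is not required.

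\begin{corollary}\label{cor:classical}
Let $K\subset\cM$ be nonempty and compact.
\begin{enumerate}[(a)]
\item Let $Y$ be a subshift. There is a Lipschitz potential with $\cM_{\max}(\phi)=\cM(Y)$ and $\GS(\phi)=K$ if and only if $K$ is a connected subset of $E(Y)$.
\item Let $F$ be a closed face. There is a continuous potential with $\cM_{\max}(\phi)=F$ and $\GS(\phi)=K$ if and only if $K$ is a connected subset of $E(F)$.
\item A measure $\mu\in\cM$ is the zero-temperature measure of a H\"older potential if and only if $h(\mu)=h(\supp\mu)$.
\end{enumerate}
\end{corollary}

Two periodic orbits already separate Theorems B and C. Following \cite{ZW}, a real number is $\Pi_2$ if it is the upper limit of a computable sequence of rationals. It is $\Pi_3$ if it equals $\inf_m\sup_nx_{m,n}$ for uniformly upper semi-computable $x_{m,n}$. The second class is strictly larger than the first.

\begin{corollary}\label{cor:segments}
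Let $\mu_0\ne\mu_1$ be periodic point measures. For $a\in[0,1]$, put $\mu_a=(1-a)\mu_0+a\mu_1$ and $K_a=\{\mu_s:0\le s\le a\}$.
\begin{enumerate}[(a)]
\item $\mu_a$ is the zero-temperature measure of a computable potential if and only if $a$ is the limit of a computable sequence of rationals. The potential can then be taken to be Lipschitz.
\item $K_a=\GS(\phi)$ for a computable H\"older potential if and only if $a$ is $\Pi_2$.
\item $K_a=\GS(\phi)$ for a computable continuous potential if and only if $a$ is $\Pi_3$.
\end{enumerate}
\end{corollary}

By (a), the zero-temperature measure can fail to be computable even when the residual entropy is zero. By (c), the third level of the hierarchy, which appears as an upper bound in \cite{GST}, is reached by potentials of infinite range.

\subsection{Outline of paper}
Section \ref{sec:2} collects background material and proves the necessary conditions, which are essentially known. Theorem A is proved in Section \ref{sec:3}. In Section \ref{sec:4} we approximate the measures of a given face by SFTs of strictly larger entropy. These SFTs serve as the low-temperature phases in the proofs of Theorem B (Section \ref{sec:5}) and Theorem C (Section \ref{sec:6}). The corollaries are derived in Section \ref{sec:7}.

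\section{Settings and Generalities}\label{sec:2}

\subsection{Shift maps and entropy}
We assume that $X$ is given by an irreducible transition matrix, and we refer to \cite{Wa} for the basic ergodic theory. Fix a computable list $C_1,C_2,\dots$ of the cylinders and give $\cM$ the metric
$$
\rho(\mu,\nu)=\sum_k2^{-k}|\mu(C_k)-\nu(C_k)|.
$$
This metric is convex in each variable. Hence an open ball contains $\mu$ whenever it contains almost every ergodic component of $\mu$. The entropy is affine and upper semi-continuous, and $h(\mu)$ is the average of the entropies of the ergodic components of $\mu$.

For $g\in C(X,\bR)$, we write $\hat g(\mu)=\mu(g)$ and $g_N=\frac1N\sum_{k<N}g\circ f^k$. Then $\widehat{g_N}=\hat g$. If $\hat g<c$ on $\cM(Y)$, then $g_N<c$ on $Y$ for large $N$. A potential is \emph{rational} if it is locally constant with rational values.

A \emph{basic set} is a transitive SFT $B\subset X$ of positive entropy. Basic sets are presented by strongly connected graphs of words, so they can be listed. The Parry measure $m_B$ is the unique measure of maximal entropy of $B$, and its support is $B$. Both $m_B$ and $h(B)$ can be computed from the graph. Since $e^{h(B)}$ is algebraic, $h(B)$ is irrational, so it can be compared effectively with any rational number.

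We use the following form of entropy density, cf.\ \cite{EKW}.

\begin{lemma}\label{lem:dense}
Let $B$ be a basic set.
\begin{enumerate}[(a)]
\item If $U\subset\cM$ is open, $\nu\in U\cap\cM(B)$ and $0\le c<h(\nu)$, then there is a basic set $B'\subset B$ with $\cM(B')\subset U$ and $h(B')>c$.
\item If $0\le c<c'\le h(B)$, then there is a basic set $B'\subset B$ with $c<h(B')<c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<t<1$, the Markov approximations of high order of $(1-t)\nu+tm_B$ are ergodic measures on $B$. They converge to this measure and have at least its entropy. So we may assume that $\nu$ is ergodic.

Fix $c<c_1<h(\nu)$. By the ergodic and Shannon--McMillan--Breiman theorems, for large $n$ at least $e^{nc_1}$ words of $B$ of length $n$ have subword frequencies as close to those of $\nu$ as we wish. Extend these words at both ends, by boundedly many letters, to loops at a fixed vertex of the graph of $B$. Keep those for which the two extensions have the most common pair of lengths. For large $n$, the free concatenations of these loops generate a subshift $Z\subset B$ with $h(Z)>c$ and $\cM(Z)\subset U$. By compactness, the SFT defined by the words of $Z$ of a large length $L$ lies in $B$ and has the same two properties. Let $B'$ be an irreducible component of it with maximal entropy.

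(b) Choose $\nu$ with $c<h(\nu)<c'$ on the segment from $m_B$ to a periodic point measure on $B$. Apply (a) with $U=\{h<c'\}$.
\end{proof}

\subsection{Equilibrium states and ground states}
The equilibrium states of $\phi$ are the measures attaining
$$
\Ptop(\phi)=\max_{\mu\in\cM}\,(h(\mu)+\mu(\phi)).
$$
They form a closed face, and the map $\phi\mapsto\ES(\phi)$ has a closed graph. For H\"older $\phi$, the face is a single point. Comparing with a measure in $E(\cM_{\max}(\phi))$ shows that
\begin{equation}\label{eq:basic}
h(\mu)\ge h_{\infty,\phi}\quad\text{and}\quad\mu(\phi)\ge b_\phi-\htop/\beta\qquad\text{for }\mu\in\ES(\beta\phi),\ \beta>0.
\end{equation}

\begin{lemma}[cf.\ \cite{BW,GST}]\label{lem:GS}
The set $\GS(\phi)$ is a nonempty, compact, connected subset of $E(\cM_{\max}(\phi))$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:basic} and upper semi-continuity. Over a compact interval, the graph of $\beta\mapsto\ES(\beta\phi)$ is compact and has nonempty connected sections, so it is connected. Therefore the closures of the sets $\bigcup_{\beta\ge n}\ES(\beta\phi)$ are compact and connected. They decrease to $\GS(\phi)$.
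\end{proof}

We also need the existence of sub-actions \cite{Bo,Je2}: if $\phi$ is H\"older, then $\phi-b_\phi\le v\circ f-v$ for some $v\in C(X,\bR)$.

\subsection{Basics from computability theory}\label{sec:comp}
A potential is \emph{computable} if an algorithm produces, for each $n$, a rational potential within $2^{-n}$ of it. A measure is computable if an algorithm approximates its values on cylinders. A set is \emph{effectively open} if it is a union of a recursively enumerable family of basic open sets, and \emph{effectively closed} if its complement is effectively open. A real function $u$ is \emph{upper semi-computable} if the sets $\{u<q\}$, $q\in\mathbb Q$, are uniformly effectively open. It is \emph{lower semi-computable} if $-u$ is upper semi-computable.

The spaces $X$ and $\cM$ are effectively compact. We use the following standard facts, which hold uniformly in the data, for these spaces, compact rational intervals, and their products; see \cite{GHR,We}.
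\begin{itemize}
\item From an enumerated cover of an effectively closed set by effectively open sets, one can compute a finite subcover. In particular, it is semi-decidable whether an upper semi-computable function is negative on an effectively closed set.
\item Computable images of effectively closed sets are effectively closed. A map with an effectively closed graph is computable and has a computable modulus of continuity.
\item Every effectively closed set is the zero set of a computable function with values in $[0,1]$.
\end{itemize}

The entropy $h$ is the infimum of the normalized entropies of the partitions into cylinders of length $n$. So $h$ is upper semi-computable on $\cM$, and $h(F)$ is upper semi-computable for effectively closed $F$. If $Y$ is an effectively closed subshift, then $\cM(Y)$ is effectively closed, and the words that do not occur in $Y$ can be enumerated. Finally, $\Ptop(\phi)$ and $b_\phi$ are computable functions of $\phi$ \cite{BSW,BW}.

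The next lemma is from \cite{HS,GST}. We include a proof.

\begin{lemma}\label{lem:steps}
A connected $\Pi_2$-computable set $K$ is the set of accumulation points of a computable sequence $(\nu_n)$ with $\rho(\nu_n,\nu_{n+1})\to0$.
\end{lemma}

\begin{proof}
Let $K=\Acc(\xi_n)$ with $(\xi_n)$ computable. At stage $n$, compute the distances between $\xi_1,\dots,\xi_{n+1}$ with error less than $1/(4n)$. Find the largest $m=m(n)\le n$ such that $\xi_n$ is joined to $\xi_{n+1}$ by a chain in $\{\xi_m,\dots,\xi_{n+1}\}$ whose computed steps are less than $1/m$. If there is no such $m$, use the direct step and put $m(n)=1$.

Fix $m$. For large $n$, the measures $\xi_n$ and $\xi_{n+1}$ are within $1/(8m)$ of $K$, and each point of $K$ is within $1/(8m)$ of $\{\xi_m,\dots,\xi_n\}$. Since $K$ is connected, any two of its points are joined by a chain in $K$ with steps less than $1/(8m)$. It follows that $m(n)\ge m$ for large $n$. Thus $m(n)\to\infty$, and the concatenation of the chains is the required sequence.
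\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:nec}
If $\phi$ is computable, then $h_{\infty,\phi}$ is upper semi-computable. Moreover, (a) implies (b) in Theorems B and C.
\end{proposition}

\begin{proof}
The sets $F=\{\mu:\mu(\phi)\ge b_\phi\}$ and
$$
\Gamma=\{(\beta,\mu):\beta\ge1,\ h(\mu)+\beta\mu(\phi)\ge\Ptop(\beta\phi)\}
$$
are effectively closed. Together with Lemma \ref{lem:GS}, this proves the first claim and the implication in Theorem C.

Now let $\phi$ be H\"older. Then $\Gamma$ is the graph of a computable path. Sampling it with steps of size at most $1/n$ over $[n,n+1]$ shows that $\GS(\phi)$ is $\Pi_2$-computable. Take a sub-action $v$ and an integer $C\ge2\|v\|_\infty$, and put
$$
Y=\{x:N\phi_N(f^kx)\ge Nb_\phi-C\text{ for all }N\ge1,\ k\ge0\}.
$$
This set is forward invariant and effectively closed, and every measure on it is maximizing. Conversely, $\phi-b_\phi=v\circ f-v$ on the support of each maximizing measure, so this support lies in $Y$. Hence $\cM(Y)=\cM_{\max}(\phi)$, and Lemma \ref{lem:GS} completes the proof.
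\end{proof}

\section{Values of the residual entropy}\label{sec:3}

We begin with two constructions that are used again in Section \ref{sec:5}. Fix a computable sequence $(a_k)$ of positive rationals. We may assume that $a_k\le2^{-k^2}$, so that $\var_k(\phi)\le a_k$ makes $\phi$ Lipschitz for each of the usual metrics on $X$.

\begin{lemma}\label{lem:psi}
From an effectively closed subshift $Z$, one can compute a potential $\psi_Z:X\to[-1,0]$ with zero set $Z$ and $\var_k(\psi_Z)\le a_k$ for all $k$.
\end{lemma}

\begin{proof}
Enumerate $X\setminus Z$ as a union of possibly empty cylinders $D_n$ of lengths $L_n\geq1$. Put $\psi_Z=-\sum_{n\geq1}2^{-n}\min\{a_1,\dots,a_{L_n}\}\mathbf 1_{D_n}$. Only the terms with $L_n>k$ contribute to $\var_k$.
\end{proof}

\begin{lemma}\label{lem:prune}
Let $c_1>c_2>\dots>0$ be a computable sequence of rationals. From a basic set $B$, one can compute basic sets $B=B^1\supset B^2\supset\cdots$ such that, for all $n$, we have $h(B^{n+1})<c_n$, and $h(B^n)>c_n$ whenever $h(B)>c_n$.
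\end{lemma}

\begin{proof}
If $h(B^n)<c_n$, put $B^{n+1}=B^n$. Otherwise, search for a basic set $B^{n+1}\subset B^n$ with $c_{n+1}<h(B^{n+1})<c_n$. It exists by Lemma \ref{lem:dense}(b). Once the second case occurs, it occurs at every later step. So for each $n$ either $B^n=B$ or $h(B^n)>c_n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The potential $0$ has residual entropy $\htop$. By Proposition \ref{prop:nec}, it therefore suffices to prove the second statement and apply it to $\phi_0=0$.

Write $b=b_{\phi_0}$, fix a rational $0<\delta<\epsilon/6$, and let $U=\{\mu:\mu(\phi_0)>b-\delta\}$. Take $\nu\in E(\cM_{\max}(\phi_0))$ and a small $t>0$ with $\nu'=(1-t)\nu+tm_X\in U$. Put $\eta=h(\nu')-h(\nu)$ if $\nu\ne m_X$, and $\eta=1$ otherwise. Every $r$ as in the statement satisfies $r<h(\nu')$. By Lemma \ref{lem:dense}(a), there is a basic set $B$ with $\cM(B)\subset U$ and $h(B)>r$.

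Apply Lemma \ref{lem:prune} to $B$ and to a computable sequence $c_n$ strictly decreasing to $r$. The subshift $Y=\bigcap_nB^n$ is effectively closed. By upper semi-continuity, $h(Y)=\lim h(B^n)=r$.

Choose a rational potential $g$ with $\|g-\phi_0\|_\infty<\delta$. For large $N$, we have $g_N<b+\delta$ on $X$ and $g_N>b-2\delta$ on $B$. Fix a rational $q\in(b-3\delta,b-2\delta)$ and put
$$
\phi=g-\max\{g_N-q,0\}+\delta\psi_Y.
$$
This potential is computable and Lipschitz, and $\|\phi-\phi_0\|_\infty\le6\delta$. For every $\mu\in\cM$,
$$
\mu(\phi)=\mu(\min\{g_N,q\})+\delta\mu(\psi_Y)\le q,
$$
with equality exactly when $\mu\in\cM(Y)$. Thus $h_{\infty,\phi}=h(Y)=r$.
\end{proof}

\section{Approximation with an excess of entropy}\label{sec:4}

By \eqref{eq:basic}, equilibrium states have at least the residual entropy. To steer them towards a measure in $E(F)$, we therefore look for nearby basic sets whose entropy exceeds $h(F)$. In the H\"older case, these sets must also accumulate on a subshift that carries no new invariant measures. The next lemma provides room for this.

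\begin{lemma}\label{lem:W}
Let $Y\ne X$ be an effectively closed subshift. One can compute SFTs $X\supset W_1\supset W_2\supset\cdots$ with the following properties:
\begin{enumerate}[(a)]
\item $W=\bigcap_LW_L$ satisfies $\cM(W)=\cM(Y)$.
\item Each $W_L$ contains a basic set that properly contains $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the words that do not occur in $Y$, and find one, $w_0$, that occurs in $X$. By irreducibility, we can find $C$ such that any two letters are joined in $X$ by a word of length at most $C$ that contains $w_0$. Call a word \emph{$L$-clean} if it contains none of the first $L$ enumerated words. Let $W_L$ consist of those $x\in X$ in which every word of length $L$ has the form $uvu'$, where $|v|\le C$ and the words $u,u'$ are $L$-clean and possibly empty. These SFTs decrease and contain $Y$.

(a) Let $x\in W$, and let $w$ be a word that does not occur in $Y$. Suppose that two occurrences of $w$ in $x$ are separated by more than $C$ letters. Take $L$ so large that $w$ is not $L$-clean and some word of length $L$ in $x$ covers both occurrences. In any decomposition $uvu'$ of that word with $|v|\le C$, one of the occurrences lies inside $u$ or $u'$. This is a contradiction. So $w$ occurs only finitely often in each point of $W$. By Poincar\'e recurrence, its cylinder is null for every $\mu\in\cM(W)$.

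(b) We may assume $L\ge2$. Let $u_1,\dots,u_k$ be the words of length $L$ in $Y$. Form a periodic point $z=(u_1v_1\cdots u_kv_k)^\infty\in X$ in which each $v_i$ contains $w_0$ and has length at most $C$. Let $X'$ be the SFT whose allowed words of length $L$ are those occurring in $z$. It is transitive, because a single closed path covers its graph. Each word of length $L$ in $z$ meets at most one $v_i$, so $X'\subset W_L$. Also $Y\subset X'$ and $z\in X'\setminus Y$. Hence $X'$ is not a single periodic orbit, and it has positive entropy.
\end{proof}

For the rest of this section, $F$ is an effectively closed face with $m_X\notin F$. Fix a computable function $\chi:\cM\to[0,1]$ with zero set $F$, and put $F_j=\{\chi\le2^{-j}\}$.

\begin{proposition}\label{prop:supply}
One can compute basic sets $B_i$ with levels $j(i)$, where $j:\bN\to\bN$ is nondecreasing and unbounded, rationals $c_n$ strictly decreasing to $h(F)$, a nondecreasing function $J:\bN\to\bN$, and nonempty finite sets $I_n\subset\bN$, with the following properties. Put
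$$
\rho_i(\nu)=\rho(\nu,m_{B_i})+2^{-j(i)}\quad\text{and}\quad\Delta_n(\nu)=\min_{i\in I_n}\rho_i(\nu).
$$
\begin{enumerate}[(a)]
\item $\rho(\nu,\mu)<\rho_i(\nu)$ for all $\nu\in\cM$ and $\mu\in\cM(B_i)$.
\item $\cM(B_i)\subset F_{j(i)}$. If $F=\cM(Y)$ with $Y$ as in Lemma \ref{lem:W}, then also $B_i\subset W_{j(i)}$.
\item If $i\in I_n$, then $h(B_i)>c_n$ and $j(i)\ge J(n)$.
\item $\Delta_n(\nu_n)\to0$ whenever $\rho(\nu_n,E(F))\to0$.
\item If $h(F)$ is computable, then $J(n)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$. Enumerate the basic sets $B$ such that $\rho(\cdot,m_B)<2^{-j}$ and $\chi<2^{-j}$ on $\cM(B)$. In the subshift case, also require $B\subset W_j$. These conditions are semi-decidable. The sets
$$
U_B=\{\nu:\rho(\nu,m_B)<2^{-j},\ h(\nu)<h(B)\}
$$
are uniformly effectively open.

We claim that they cover $F$. Let $\nu\in F$. In the subshift case, let $X'\subset W_j$ be the basic set from Lemma \ref{lem:W}(b), and otherwise let $X'=X$. Then $\nu\in\cM(X')$ and $\nu\ne m_{X'}$. For small $t>0$, the measure $(1-t)\nu+tm_{X'}$ has entropy larger than $h(\nu)$ and lies in
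$$
U=\{\mu:\rho(\mu,\nu)<2^{-j-1},\ \chi(\mu)<2^{-j}\}.
$$
Lemma \ref{lem:dense}(a) gives a basic set $B\subset X'$ with $\cM(B)\subset U$ and $h(B)>h(\nu)$. This $B$ is enumerated and $\nu\in U_B$, which proves the claim.

Compute a finite subcover, and take its members as the sets $B_i$ of level $j$. Doing this for every $j$ gives (a) and (b). It also gives
\begin{equation}\label{eq:cover}
E(F)\subset\bigcup\big\{\{\rho(\cdot,m_{B_i})<2^{-j}\}:\ j(i)=j,\ h(B_i)>c_n\big\}
\end{equation}
for every $j$ and all sufficiently large $n$, where $(c_n)$ is any sequence decreasing to $h(F)$. Indeed, there are only finitely many sets of level $j$, and those needed to cover $E(F)$ have entropy larger than $h(F)$.

Choose a computable sequence of rationals $c_n$ strictly decreasing to $h(F)$. After discarding initial terms, some set of level $1$ has entropy larger than $c_1$. If $h(F)$ is not computable, put $J\equiv1$. If $h(F)$ is computable, then $E(F)$ is effectively closed, and we can find $n_1<n_2<\cdots$ such that \eqref{eq:cover} holds for $(j,n_j)$. In this case, let $J(n)$ be the largest $j$ with $n_j\le n$, or $1$ if there is none. In both cases, put
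$$
I_n=\{i:J(n)\le j(i)\le n,\ h(B_i)>c_n\}.
$$
These sets are nonempty, and (c) and (e) hold. By \eqref{eq:cover}, $\Delta_n\to0$ uniformly on $E(F)$. Since each $\Delta_n$ is $1$-Lipschitz, (d) follows.
\end{proof}

\section{Ground states of computable potentials: the H\"older case}\label{sec:5}

We first show how to lead the equilibrium states through a decreasing sequence of subshifts. Sums of penalties with rapidly decreasing weights were used to produce divergence in \cite{CR}; see also \cite{CH,KQW} for potentials built from sequences of subshifts. To determine $\GS(\phi)$ exactly, we must control every large $\beta$, including the transitions between scales.

\begin{proposition}\label{prop:select}
Let $Z_1\supset Z_2\supset\cdots$ be uniformly effectively closed subshifts with uniformly computable entropies. Let $V_n\subset\cM$ be open balls with uniformly computable centers and radii. Assume that
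\begin{equation}\label{eq:top}
\text{every ergodic }\mu\in\cM(Z_n)\text{ with }h(\mu)\ge h(Z_{n+1})\text{ lies in }V_n.
\end{equation}
Then there are a computable potential $\phi$ and numbers $\beta_n\uparrow\infty$ such that $\var_k(\phi)\le a_k$ for all $k$, $\cM_{\max}(\phi)=\cM(\bigcap_nZ_n)$, and $\ES(\beta\phi)\subset V_n$ for $\beta_n\le\beta\le\beta_{n+1}$.
\end{proposition}

\begin{proof}
Passing to ergodic components in \eqref{eq:top} gives
\begin{equation}\label{eq:EV}
E(Z_n)\cup E(Z_{n+1})\subset V_n.
\end{equation}
Let $\psi_n=\psi_{Z_n}$. We choose positive rationals $\epsilon_n,\beta_n,\eta_n$ inductively, and we write $\phi^n=\sum_{k\le n}\epsilon_k\psi_k$. This function is nonpositive with zero set $Z_n$. We require the following:
\begin{enumerate}[(i)]
\item Every $\mu$ with $h(\mu)\ge h(Z_n)$ and $\mu(\phi^n)\ge-\htop/\beta_n$ lies in $V_n$.
\item If $n\ge2$, then $\beta_n\ge\beta_{n-1}+1$, and for all $\beta\in[\beta_{n-1},\beta_n]$ and $\mu\notin V_{n-1}$,
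$$
h(\mu)+\beta\mu(\phi^n)<\Ptop(\beta\phi^n)-2\beta\eta_n.
$$
\item $\epsilon_n\le2^{-n}\min\{1,\eta_1,\dots,\eta_{n-1}\}$.
\end{enumerate}
These conditions are semi-decidable. So the parameters can be found by a search, provided that every valid choice up to step $n$ can be continued. As $\beta_n\to\infty$, the compact sets described in (i) decrease to $E(Z_n)$. By \eqref{eq:EV}, condition (i) therefore holds for all large $\beta_n$. In particular, the first step can be carried out.

Suppose that step $n$ is complete. We claim that, for all small $\epsilon>0$,
\begin{equation}\label{eq:claim}
\ES(\beta(\phi^n+\epsilon\psi_{n+1}))\subset V_n\quad\text{for all }\beta\ge\beta_n.
\end{equation}
Otherwise, there are $t_k\ge\beta_n$ and $s_k>0$ with $s_k/t_k\to0$, and measures $\mu_k\in\ES(t_k\phi^n+s_k\psi_{n+1})\setminus V_n$. After passing to a subsequence, $\mu_k\to\mu\notin V_n$, and $t_k\to t$ and $s_k\to s$ in $[0,\infty]$.

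If $t<\infty$, then $s=0$ and $\mu\in\ES(t\phi^n)$. By \eqref{eq:basic} and (i), we get $\mu\in V_n$, a contradiction.

So $t=\infty$. By \eqref{eq:basic},
$$
h(\mu_k)\ge h(Z_{n+1})\quad\text{and}\quad t_k\mu_k(\phi^n)+s_k\mu_k(\psi_{n+1})\ge-\htop.
$$
Both terms of the sum are nonpositive, so $\mu\in\cM(Z_n)$. If $s=\infty$, we also get $\mu\in\cM(Z_{n+1})$. Then $\mu\in E(Z_{n+1})$, which contradicts \eqref{eq:EV}.

It remains to consider $t=\infty$ and $s<\infty$. For every $\nu\in\cM(Z_n)$, we have
$$
h(\mu_k)+s_k\mu_k(\psi_{n+1})\ge h(\nu)+s_k\nu(\psi_{n+1}),
$$
because $\mu_k(\phi^n)\le0=\nu(\phi^n)$. Hence $\mu$ maximizes $h(\nu)+s\nu(\psi_{n+1})$ over $\cM(Z_n)$, and so does almost every ergodic component of $\mu$. The maximum is at least $h(Z_{n+1})$, and $\psi_{n+1}\le0$. So these components have entropy at least $h(Z_{n+1})$. By \eqref{eq:top} they lie in $V_n$, and therefore $\mu\in V_n$. This contradiction proves \eqref{eq:claim}.

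Now choose $\epsilon_{n+1}$ satisfying (iii) and \eqref{eq:claim}. Then choose $\beta_{n+1}\ge\beta_n+1$ satisfying (i). The upper semi-continuous function $h(\mu)+\beta\mu(\phi^{n+1})-\Ptop(\beta\phi^{n+1})$ is negative on the compact set $[\beta_n,\beta_{n+1}]\times(\cM\setminus V_n)$. So (ii) holds for small $\eta_{n+1}$, and the induction is complete.

Put $\phi=\sum_n\epsilon_n\psi_n$. By (iii), $\phi$ is computable, $\var_k(\phi)\le a_k$, and $\|\phi-\phi^n\|_\infty\le\eta_n$. It is nonpositive with zero set $\bigcap_nZ_n$. By (ii), no measure outside $V_{n-1}$ is an equilibrium state of $\beta\phi$ for $\beta\in[\beta_{n-1},\beta_n]$.
\end{proof}

We now construct the subshifts $Z_n$. Since $h(Y)$ need not be computable, we cannot tell in advance which of the sets $B_i$ will be needed. We therefore keep them in reserve, trimmed so that their entropies stay just below those of the two sets currently in use.

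\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:nec}, we only need to construct $\phi$ under assumption (b). If $Y=X$, then $K=\{m_X\}$ and we take $\phi=0$. Otherwise, apply Lemma \ref{lem:W}, and apply Proposition \ref{prop:supply} to $F=\cM(Y)$. Let $B_i^n$ be the sets obtained from $B_i$ and $(c_n)$ by Lemma \ref{lem:prune}.

Let $(\nu_n)$ be the sequence from Lemma \ref{lem:steps}. Compute $\ell_n\in I_n$ with $\rho_{\ell_n}(\nu_n)<\Delta_n(\nu_n)+2^{-n}$. Let $V_n$ be the open ball around $\nu_n$ of radius $\max\{\rho_{\ell_n}(\nu_n),\rho_{\ell_{n+1}}(\nu_n)\}$. By Proposition \ref{prop:supply}(a), it contains $\cM(B_{\ell_n})$ and $\cM(B_{\ell_{n+1}})$. The radii tend to zero, by Proposition \ref{prop:supply}(d) and because $\rho(\nu_n,\nu_{n+1})\to0$.

Define
$$
Z_n=W\cup B^n_{\ell_n}\cup B^{n+1}_{\ell_{n+1}}\cup\bigcup_{j(i)\ge J(n+2)}B_i^{n+2}.
$$
Since $j(\ell_{n+2})\ge J(n+2)$, we have $Z_{n+1}\subset Z_n$. Since $B_i\subset W_{j(i)}$, each $Z_n\cup W_L$ is a computable finite union of SFTs. Hence the sets $Z_n=\bigcap_L(Z_n\cup W_L)$ are uniformly effectively closed subshifts.

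An ergodic measure on $Z_n$ is carried by one of the countably many subshifts in the definition of $Z_n$. We have $h(W)=h(Y)<c_{n+1}$ and $h(B_i^{n+2})<c_{n+1}$, whereas
$$
c_{n+1}<h(B^{n+1}_{\ell_{n+1}})<c_n<h(B^n_{\ell_n}).
$$
It follows that $h(Z_n)=h(B^n_{\ell_n})$, which is uniformly computable. It also follows that an ergodic measure on $Z_n$ with entropy at least $h(Z_{n+1})$ is carried by $B_{\ell_n}$ or $B_{\ell_{n+1}}$. This verifies \eqref{eq:top}.

Let $\phi$ be the potential from Proposition \ref{prop:select}. The balls $V_n$ shrink around the measures $\nu_n$, so $\GS(\phi)=\Acc(\nu_n)=K$. By Lemma \ref{lem:GS}, $h_{\infty,\phi}=h(Y)$. Finally, suppose that $h(Y)$ is computable. Then $J(n)\to\infty$ and $W\subset Z_n\subset W_{J(n)}$. Hence $\bigcap_nZ_n=W$ and $\cM_{\max}(\phi)=\cM(Y)$.
\end{proof}

\section{Ground states of computable potentials: the continuous case}\label{sec:6}

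For Theorem C, several phases must coexist exactly, and the penalties of Section \ref{sec:5} do not achieve this. Instead, we prescribe the integral of $\phi$ as a concave function of the entropy on a compact set of measures. A related, non-effective device appears in \cite{HLT}.

We use two facts about the simplex $\cM$. The first is Edwards' separation theorem \cite[Theorem II.3.10]{Al}: if $l\le u$ are real functions on $\cM$, with $l$ convex and upper semi-continuous and $u$ concave and lower semi-continuous, then $l\le\alpha\le u$ for some continuous affine function $\alpha$. The second is that every continuous affine function on $\cM$ has the form $\hat g$ \cite[Proposition 1]{Je1}. It is therefore a uniform limit of such functions with $g$ rational. Hedges \cite{He} combines these facts with successive approximation to treat a single ergodic measure. We need the following version for compact sets.

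\begin{proposition}\label{prop:interp}
Let $F$ be a closed face, and let $S\supset F$ be a compact set such that $S\setminus F$ consists of ergodic measures. Let $e:[0,\infty)\to\bR$ be computable, concave, nonincreasing, and zero on $[0,h(F)]$. Put $u=e\circ h$. Assume that $u|_S$ is continuous, and that the condition ``$\hat g>u-\delta$ on $S$'' is semi-decidable for rational potentials $g$ and rational $\delta>0$.

Then there is a computable potential $\phi$ with $\hat\phi\le u$ on $\cM$, such that an ergodic measure $\mu$ satisfies $\hat\phi(\mu)=u(\mu)$ if and only if $\mu\in S$.
\end{proposition}

\begin{proof}
The function $u$ is bounded, concave and lower semi-computable, and it vanishes on $F$. Let $\lambda_\mu$ denote the ergodic decomposition of $\mu$. Let $G$ be the compact set of barycenters of probability measures on $S$.

Suppose that $\mu$ is the barycenter of a probability measure $\lambda$ on $S$. Then $\lambda_\mu$ is obtained by keeping $\lambda|_{S\setminus F}$ and decomposing $\lambda|_F$ within the face $F$. Hence $\lambda_\mu(S)=1$ and $\int u\,d\lambda_\mu=\int u\,d\lambda$. So $G=\{\mu:\lambda_\mu(S)=1\}$, which is a closed face. The function $l(\mu)=\int u\,d\lambda_\mu$ is affine on $G$. It is also continuous there, because $\lambda\mapsto\int u\,d\lambda$ is continuous on the compact space of probability measures on $S$.

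Put $l=-\infty$ outside $G$. Then $l$ is convex and upper semi-continuous on $\cM$, and $l=u$ on $S$. By Jensen's inequality for $e$, we have $l\le u$.

Call a pair $(g,\delta)$, with $g$ and $\delta>0$ rational, \emph{admissible} if $\hat g<u+\delta$ on $\cM$ and $\hat g>u-\delta$ on $S$. Admissibility is semi-decidable. For an admissible pair, integrating over $S$ gives $l\le\hat g+\delta$. Therefore
$$
\max\{l,\hat g-\delta\}\le\min\{u,\hat g+\delta\},
$$
and Edwards' theorem gives a continuous affine function $\alpha$ between the two sides. Choose a rational potential $k$ with $|\hat g+\hat k-\alpha|<\delta/2$ on $\cM$. Then $|\hat k|<3\delta/2$. After replacing $k$ by $k_N$ for a large $N$, we have $\|k\|_\infty<2\delta$. The pair $(g+k,\delta/2)$ is admissible.

Such a $k$ can be found by a search. Iterating, we compute from each admissible pair a potential $\phi_{g,\delta}$ with
\begin{equation}\label{eq:sol}
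\|\phi_{g,\delta}-g\|_\infty\le4\delta,\qquad\hat\phi_{g,\delta}\le u\text{ on }\cM,\qquad\hat\phi_{g,\delta}=u\text{ on }S.
\end{equation}

Next, let $\mu^*\notin S$ be ergodic, so that $\mu^*\notin G$. Since $\mu^*$ is an extreme point, $u-\mathbf 1_{\{\mu^*\}}$ is concave and lower semi-continuous. It dominates $\max\{l,\inf u-1\}$. Let $\alpha$ be a continuous affine function between these two, and choose a rational $g$ with $|\hat g-\alpha|<\delta=1/10$. Then $(g,\delta)$ is admissible, and
$$
\hat\phi_{g,\delta}(\mu^*)\le\alpha(\mu^*)+5\delta<u(\mu^*).
$$

Finally, enumerate the potentials $\phi_{g,\delta}$ as $\phi^1,\phi^2,\dots$. There are infinitely many admissible pairs, since $(0,\delta)$ is admissible for large $\delta$. Choose computable weights $t_n>0$ with sum $1$ and $t_n(1+\|\phi^n\|_\infty)\le2^{-n}$ for $n\ge2$. The potential $\phi=\sum_nt_n\phi^n$ is computable and inherits the last two properties in \eqref{eq:sol}. It satisfies $\hat\phi<u$ at every ergodic measure outside $S$.
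\end{proof}

\begin{lemma}\label{lem:arc}
From a basic set $B$, one can compute a path $t\mapsto\mu_{B,t}$, $t\in[0,1]$, of ergodic measures on $B$. Its entropy is a computable function of $t$, equal to $0$ at $t=0$ and to $h(B)$ at $t=1$.
\end{lemma}

\begin{proof}
On the graph of $B$, let $Q_1$ be the stochastic matrix of the Parry measure. Let $Q_0$ be a deterministic one that leads every vertex into a fixed simple cycle. For each $t\in[0,1]$, the matrix $(1-t)Q_0+tQ_1$ has exactly one recurrent class. So its stationary vector is unique and is computable in $t$. Take the associated Markov measures.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prop:nec}, we only need to construct $\phi$ under assumption (b). Suppose first that $m_X\in F$, so that $K=\{m_X\}$. Proposition \ref{prop:interp} with $S=F$ and $e=0$ gives a computable $\phi$ with $\cM_{\max}(\phi)=F$. Then $\ES(\beta\phi)=\{m_X\}$ for all $\beta>0$, and all claims follow. From now on, assume $m_X\notin F$ and apply Proposition \ref{prop:supply}.

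\smallskip
\emph{Step 1: selecting the phases.} Let $\sigma:[1,\infty)\to(h(F),c_1]$ be the decreasing homeomorphism that is affine on each $[n,n+1]$ and satisfies $\sigma(n)=c_n$. For $i\in I_n$, put
$$
A_{i,n}=\{\sigma(\tau):\tau\in[n,n+1],\ \rho_i(\nu)\le\Delta_n(\nu)\text{ for some }\nu\in\Gamma_\tau\}.
$$
For $i\notin I_n$, put $A_{i,n}=\varnothing$. These sets are uniformly effectively closed. We say that $i$ is \emph{selected at $\tau$} if $\sigma(\tau)\in\bigcup_nA_{i,n}$. In that case, $h(B_i)>\sigma(\tau)$ by Proposition \ref{prop:supply}(c).

Let $\gamma(\tau)$ be the maximum of $\Delta_n(\nu)$ over $\nu\in\Gamma_\tau$ and $|n-\tau|\le1$. Since $\Acc(\Gamma_\tau)\subset E(F)$, Proposition \ref{prop:supply}(d) gives $\gamma(\tau)\to0$. Proposition \ref{prop:supply}(a) gives the following:
\begin{enumerate}[(i)]
\item If $i$ is selected at $\tau$, then every measure on $B_i$ is within $\gamma(\tau)$ of $\Gamma_\tau$.
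\item Every $\nu\in\Gamma_\tau$ is within $\gamma(\tau)$ of all measures on $B_i$, for some $i$ selected at $\tau$.
\end{enumerate}

If $h(F)$ is computable, put $A_i=\bigcup_nA_{i,n}$. This is a computable finite union, because only those $n$ with $J(n)\le j(i)$ contribute. Otherwise, put
$$
A_i=[0,h(F)]\cup\bigcup_nA_{i,n}=\bigcap_N\Big([0,c_N]\cup\bigcup_{n<N}A_{i,n}\Big).
$$
In both cases, the sets $A_i$ are uniformly effectively closed.

\smallskip
\emph{Step 2: the potential.} Using Lemma \ref{lem:arc}, define
$$
T_i=\{\mu_{B_i,t}:h(\mu_{B_i,t})\in A_i\},\qquad S=F\cup\bigcup_iT_i,
$$
and
$$
e(s)=-\sum_{n\geq1}2^{-n}\max\{s-c_n,0\}^2.
$$
The function $e$ is computable, concave, nonincreasing and continuously differentiable. It vanishes on $[0,h(F)]$. On $[h(F),\infty)$, its derivative decreases strictly from $0$ to $-\infty$.

We check the remaining hypotheses of Proposition \ref{prop:interp}. Each $T_i$ is a compact subset of $F_{j(i)}$, and each level is finite, so $S$ is compact. The function $u=e\circ h$ is continuous on $F$ and on each $T_i$. Suppose that $\mu_k\in T_{i_k}$ with $i_k\to\infty$ and $\mu_k\to\mu$. Then $\mu\in F$ and $\limsup h(\mu_k)\le h(F)$, so $u(\mu_k)\to0=u(\mu)$. Thus $u|_S$ is continuous.

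Since $u\le0$ and $u|_F=0$, the inequality $\hat g>u-\delta$ holds on $S$ if and only if there is $j$ such that $\hat g>-\delta$ on $F_j$ and $\hat g>u-\delta$ on every $T_i$ with $j(i)<j$. This is semi-decidable, because $\mu_{B_i,t}$ and its entropy are computable in $t$. Let $\phi$ be the potential given by Proposition \ref{prop:interp}.

\smallskip
\emph{Step 3: the equilibrium states.} For $\beta>0$, the function $s\mapsto s+\beta e(s)$ has a unique maximum point $s(\beta)$, determined by $e'(s(\beta))=-1/\beta$. The map $\beta\mapsto s(\beta)$ is a decreasing homeomorphism of $(0,\infty)$ onto $(h(F),\infty)$. For large $\beta$, put $\tau=\tau(\beta)=\sigma^{-1}(s(\beta))$.

For every $\mu\in\cM$,
$$
h(\mu)+\beta\mu(\phi)\le h(\mu)+\beta e(h(\mu))\le s(\beta)+\beta e(s(\beta)).
$$
For ergodic $\mu$, both inequalities are equalities exactly when $\mu\in S$ and $h(\mu)=s(\beta)$. Every such measure lies on a set $B_i$ with $i$ selected at $\tau$. Conversely, each of these sets carries such a measure, by the intermediate value theorem. At least one index is selected, so these measures are precisely the ergodic equilibrium states of $\beta\phi$, and $\ES(\beta\phi)$ is their closed convex hull.

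By (i), (ii) and the convexity of $\Gamma_\tau$, the Hausdorff distance between $\ES(\beta\phi)$ and $\Gamma_{\tau(\beta)}$ is at most $\gamma(\tau(\beta))$. Hence $\GS(\phi)=\Acc(\Gamma_\tau)=K$, and $h_{\infty,\phi}=h(F)$ by Lemma \ref{lem:GS}.

Finally, $b_\phi=0$, and the ergodic maximizing measures are the ergodic members of $S$ with entropy at most $h(F)$. If $h(F)$ is computable, then all measures in $\bigcup_iT_i$ have larger entropy. So in this case $\cM_{\max}(\phi)=F$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:7}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
The conditions in (a) and (b) are necessary by Lemma \ref{lem:GS}. For sufficiency, note that all our proofs remain valid relative to an oracle. Choose an oracle for which $Y$ or $F$ is effectively closed, its entropy is computable, and some sequence with accumulation set $K$ is computable. Then (a) follows from Theorem B. For (b), apply Theorem C to the graph $\Gamma$ of the piecewise affine path through the sequence from Lemma \ref{lem:steps}.

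If $\mu$ is the zero-temperature measure of a H\"older potential, then the relativized Theorem B gives a subshift $Y$ with $\mu\in E(Y)$. Hence $h(\mu)\le h(\supp\mu)\le h(Y)=h(\mu)$. The converse in (c) is (a) with $Y=\supp\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:segments}]
Let $Y$ be the union of the two periodic orbits, so that $E(Y)=\cM(Y)=K_1$. Fix a rational potential $g$ with values in $[0,1]$ and $\mu_s(g)=s$ for all $s$. Approximating sequences for $a$ are always truncated to $[0,1]$.

(a) If a computable sequence $q_n$ converges to $a$, apply Theorem B to $\{\mu_a\}=\Acc(\mu_{q_n})$. Conversely, let $\phi$ be computable with $\GS(\phi)=\{\mu_a\}$. For each $n$, search for an integer $N\ge n$ and a rational $q_n$ with $|\hat g-q_n|<1/n$ on $\ES(N\phi)$. The search terminates, and $q_n\to a$.

(b) If $K_a=\Acc(\nu_n)$ for a computable sequence, then $a=\limsup\nu_n(g)$ is $\Pi_2$. Conversely, let $a=\limsup q_n$. Listing the measures $\mu_{kq_n/n}$, $0\le k\le n$, for $n=1,2,\dots$ gives a computable sequence with accumulation set $K_a$. Theorem B gives both implications.

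(c) Let $\phi$ be computable with $\GS(\phi)=K_a$. The numbers
$$
y_n=\max\{\mu(g):\mu\in\ES(\beta\phi),\ n\le\beta\le n+1\}
$$
are uniformly upper semi-computable, and $a=\inf_m\sup_{n\ge m}y_n$. So $a$ is $\Pi_3$.

Conversely, let $a=\inf_ms_m$ with $s_m=\sup_nx_{m,n}$ and $x_{m,n}$ uniformly upper semi-computable. Replacing $s_m$ by $\min_{k\le m}s_k$, which has the same form, we may assume that $s_m$ decreases to $a$. For each $m$ and each $q\in2^{-m}\bZ\cap[0,1]$, run the semi-decision procedures for $x_{m,1}<q$, $x_{m,2}<q,\dots$ in turn, starting each one when the previous one halts. To every procedure that is started, attach the number that equals $0$ if it halts and $q$ if it does not. These numbers are uniformly upper semi-computable. Enumerate all of them as $y_1,y_2,\dots$.

For each pair $(m,q)$, at most one of the attached numbers is nonzero. One of them equals $q$ if $q<s_m$, and all vanish if $q>s_m$. Hence $\limsup y_n=a$. The set $\Gamma=\bigcup_n[n,n+1]\times K_{y_n}$ is effectively closed, has nonempty convex sections, and satisfies $\Acc(\Gamma_\tau)=K_a$. Now apply Theorem C with $F=\cM(Y)$.
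\end{proof}

\end{document}
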